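\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\brac}[1]{\left( #1 \right)}

\begin{document}

\title{$L^p$-Brunn--Minkowski inequalities for $p<1$\\ via mass transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolesnikov and Milman proved that origin-symmetric convex bodies in $\R^n$ satisfy a local $L^p$-Brunn--Minkowski inequality when $1-cn^{-3/2}\le p<1$. We give a short proof of their theorem, which yields at once the global inequality, for bodies of arbitrary regularity, in the larger range $1-\frac{1}{n-1}\le p<1$. We run the mass-transport proof of Minkowski's inequality from a source measure selected by a fixed-point theorem. The argument uses no Bochner or Reilly identity, no bound on a Poincar\'e constant, no elliptic regularity and no local-to-global principle.
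\end{abstract}

\section{Introduction}

According to the Brunn--Minkowski inequality \cite{Schneider}, the $n$-th root of the volume $V$ is concave under Minkowski interpolation of convex bodies in $\R^n$. This interpolation takes the arithmetic mean of the support functions $h_{K_0},h_{K_1}$. Using a power mean of order $p\ge 1$ instead leads to the theory of Firey \cite{Firey} and Lutwak \cite{Lutwak}. For $p<1$ the power mean need not be a support function, and B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} therefore set:
\[
(1-\lambda)\cdot K_0+_p\lambda\cdot K_1:=A\Big[\big((1-\lambda)h_{K_0}^p+\lambda h_{K_1}^p\big)^{1/p}\Big],
\]
where $A[w]:=\{x \,;\, \scalar{x,\theta}\le w(\theta)\ \forall\theta\in S^{n-1}\}$ is the Aleksandrov body of a positive continuous function $w$. For $p\in[0,1)$ and $K_0,K_1$ in the class $\K_e$ of origin-symmetric convex bodies, they conjectured that:
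\begin{equation}\label{eq:pBM}
V\big((1-\lambda)\cdot K_0+_p\lambda\cdot K_1\big)\ge\brac{(1-\lambda)V(K_0)^{\frac pn}+\lambda V(K_1)^{\frac pn}}^{\frac np}\quad\forall\lambda\in[0,1].
\end{equation}
Means of order $0$ are read as geometric means, and $n\ge2$ throughout.

\subsection{Previously Known Results}

The planar case was settled in \cite{BLYZ}. For general symmetric bodies in arbitrary dimension, we know of three approaches.
\begin{itemize}
\item Kolesnikov and Milman \cite{KM} proved \eqref{eq:pBM} locally for $p\ge1-cn^{-3/2}$. By solving a Neumann problem and applying Reilly's formula, they reduce the second variation of volume to the Poincar\'e constant of an isotropic body, for which they invoke the stochastic-localization estimate of Lee and Vempala \cite{LV}. The classical diameter bound would only give $1-cn^{-2}$, while the recent solution of the Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL,KLSmoment}) gives $1-c/n$. The passage to the global inequality is a separate theorem, due to Chen--Huang--Li--Liu \cite{CHLL} and Putterman \cite{Putterman}.
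\item Hu and Ivaki \cite{HI1,HI2} reached $p=1-\frac1{n-1}$. They estimate the even spectral gap of a polytope at which this gap is locally minimal, remove the minimality assumption by proving a continuity theorem for the gap, and then pass from local to global.
\item The whole conjecture, down to $p=0$, was proved in an OpenAI preprint \cite{OpenAI}; see also Han and Zhu \cite{HanZhu}. That proof requires a smooth moment map with bounded Hessian, a density theorem for a fourth-order elliptic operator, and a Bochner-type tensor estimate derived from the twice differentiated Monge--Amp\`ere equation.
\end{itemize}

\subsection{Main Results}

Write $\K^2_{+,e}$ for the bodies in $\K_e$ having $C^2$ boundary of positive curvature. Our aim is a simple proof of the main theorem of \cite{KM}.

\begin{thm}[Local $L^p$-Brunn--Minkowski; Kolesnikov--Milman]\label{thm:local}
There is a universal $c>0$ such that \eqref{eq:pBM} holds whenever $1-cn^{-3/2}\le p<1$ and all the bodies $(1-\lambda)\cdot K_0+_p\lambda\cdot K_1$, $\lambda\in[0,1]$, belong to $\K^2_{+,e}$.
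\end{thm}

Since $2n^{-3/2}\le\frac1{n-1}$, this is contained, with $c=2$, in the following statement, which is the one we prove.

\begin{thm}[Global $L^p$-Brunn--Minkowski]\label{thm:global}
Inequality \eqref{eq:pBM} holds for all $K_0,K_1\in\K_e$ and $p\in[p_n,1)$, where $p_n:=1-\frac1{n-1}$.
\end{thm}

Only the proof of Theorem \ref{thm:global} is new: its range is that of \cite{HI2}, and for $n\ge3$ it is smaller than that of \cite{OpenAI}. We deduce it from a refinement of Minkowski's first inequality, in which $dV_K=\frac1nh_K\,dS_K$ denotes the cone measure of $K$.

\begin{thm}[Gage-type inequality]\label{thm:Gage}
If $K,L\in\K_e$ have equal volume, then:
\begin{equation}\label{eq:Gage}
\int_{S^{n-1}}\frac{h_L}{h_K}\,dV_K\ \ge\ \int_{S^{n-1}}\brac{\frac{h_K}{h_L}}^{\frac1{n-1}}dV_K .
\end{equation}
\end{thm}

For $n=2$ this goes back to Gage \cite{Gage}, and is the key lemma of \cite{BLYZ}, where it is obtained from a Bonnesen-type inequality. We have not seen \eqref{eq:Gage} stated for $n\ge3$.

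\subsection{Spectral Interpretation}

Theorem \ref{thm:global} also contains the infinitesimal versions of Theorem \ref{thm:local}. Let $p\in(p_n,1)$, $K\in\K^2_{+,e}$, and let $z\in C^2(S^{n-1})$ be even. For small $|\epsilon|$, the function $h_K(1+\epsilon z)^{1/p}$ is the support function of a body $K_\epsilon$. This family is closed under $L^p$ interpolation, so $V(K_\epsilon)^{p/n}$ is concave in $\epsilon$. In the language of \cite[Section 5]{KM}, which is not needed below, the even spectral gap of the Hilbert--Brunn--Minkowski operator is at least $\frac{n-p_n}{n-1}=1+\frac1{(n-1)^2}$.

\subsection{Method of Proof}

Suppose that the gradients of two convex functions $\varphi,\psi$ transport one measure $\mu$ onto $K$ and $L$. The mixed volume on the left of \eqref{eq:Gage} is then the $\mu$-integral of $\frac1n\tr((\nabla^2\varphi)^{-1}\nabla^2\psi)$, and the arithmetic-geometric means (AM--GM) inequality yields Minkowski's inequality. This scheme is due to Gromov \cite{Gromov} and Alesker--Dar--Milman \cite{ADM}. It leaves $\mu$ free, and Lehmann and Xiao \cite{LX} made use of that freedom to prove reverse Khovanskii--Teissier inequalities.

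To bring in symmetry, note that the integral of $\psi_{\theta\theta}$ over any line of direction $\theta$ is the width of $L$ in that direction, which for symmetric $L$ equals $2h_L(\theta)$. We therefore select $\mu$ so that it is essentially a superposition of lines, with directions distributed according to $S_K$ and with density $\varphi_{\theta\theta}$ along each line. Giving the direction of the line its own weight in AM--GM then produces \eqref{eq:Gage}.

The requirement on $\mu$ has the form $\det\nabla^2\varphi=\tr(\sigma\nabla^2\varphi)$, with an explicit matrix field $\sigma$. This is a real counterpart of the inverse Hessian equations of K\"ahler geometry; see Collins--Sz\'ekelyhidi \cite{CS} and Fang--Ma \cite{FM}. We use none of that theory's existence or regularity results, but we borrow from it the idea that subsolutions form a convex set, and so can be smoothed. A smooth subsolution is all that we need.

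\medskip

Section \ref{sec:notation} lists the classical facts that we quote. Section \ref{sec:reduction} derives Theorem \ref{thm:global} from Theorem \ref{thm:Gage}, following the planar argument of \cite{BLYZ}. Theorem \ref{thm:Gage} is proved in Section \ref{sec:transport}, and Section \ref{sec:uniqueness} records an application.

\section{Notation}\label{sec:notation}

We refer to \cite{Schneider} for convex bodies. If $K\in\K_e$, its surface-area measure $S_K$ is even and is not concentrated on a great subsphere, and $V_K$ has total mass $V(K)$. For a convex body $K$ and a non-empty compact convex set $L$, the first mixed volume is:
\[
V_1(K,L):=\frac1n\int_{S^{n-1}}h_L\,dS_K=\frac1n\frac{d}{d\epsilon}\Big|_{\epsilon=0^+}V(K+\epsilon L),
\]
and Minkowski's inequality reads $V_1(K,L)\ge V(K)^{\frac{n-1}n}V(L)^{\frac1n}$. By Aleksandrov's lemmas \cite[Section 7.5]{Schneider}, $A[w]$ depends continuously on $w$, the inequality $h_{A[w]}\le w$ is an equality $S_{A[w]}$-almost everywhere, and for $L\in\K_e$:
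\begin{equation}\label{eq:variation}
\frac{d}{ds}\Big|_{s=0}V\big(A[h_L(1+sg)]\big)=n\int g\,dV_L\qquad\forall g\in C(S^{n-1}).
\end{equation}

Given a Lipschitz convex function $\varphi$ on $\R^n$, let $K_\varphi$ be the compact convex set with:
\[
h_{K_\varphi}(u)=\lim_{s\to+\infty}\varphi(su)/s .
\]
All subgradients of $\varphi$ lie in $K_\varphi$. Conversely, each interior point $x$ of $K_\varphi$ is a subgradient, because $\varphi-\scalar{x,\cdot}$ is coercive. Mollifiers are always smooth, compactly supported probability densities. Mollification changes $\varphi$ by a bounded function, and hence preserves $K_\varphi$. For $K\in\K_e$ put:
\[
\F_K:=\{\varphi:\R^n\to\R\ \text{convex}\ ;\ \varphi(0)=0,\ \varphi\le h_K\}.
\]
Its members are uniformly Lipschitz and satisfy $K_\varphi\subset K$. By Arzel\`a--Ascoli, the convex set $\F_K$ is compact under locally uniform convergence. The Schauder--Tychonoff theorem \cite[Theorem 5.28]{Rudin} thus gives a fixed point for every continuous map $\F_K\to\F_K$.

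The distributional Hessian $D^2\varphi$ of a convex function is a measure with positive semi-definite matrix values; $\nabla^2\varphi$ denotes the density of its absolutely continuous part. The Monge--Amp\`ere measure of $\varphi$ is $\MA(\varphi)(E):=V(\partial\varphi(E))$. We quote three standard facts.
\begin{itemize}
\item[(F1)] If convex functions $\varphi_k$ converge to $\varphi$ locally uniformly, then $D^2\varphi_k\to D^2\varphi$ and $\MA(\varphi_k)\to\MA(\varphi)$ against test functions in $C_c(\R^n)$. (For the latter, see \cite[Section 1.2]{Gutierrez}.)
\item[(F2)] The absolutely continuous part of $\MA(\varphi)$ has density $\det\nabla^2\varphi$ \cite[Section 4]{McCann97}.
\item[(F3)] If $V(K)=1$, then for every Borel probability measure $\mu$ on $\R^n$ there is exactly one $\varphi\in\F_K$ with $\MA(\varphi)=\mu$.
\end{itemize}
The last of these is the Brenier--McCann theorem \cite{Brenier,McCann95}. Indeed, for $\varphi\in\F_K$, the equation $\MA(\varphi)=\mu$ says that the Legendre transform $\varphi^*$, which is infinite outside $K$, is finite in the interior of $K$ and that $\nabla\varphi^*$ pushes Lebesgue measure on $K$ forward to $\mu$. That theorem provides such a convex potential, uniquely up to an additive constant.

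Finally, we abbreviate $P_{\theta\theta}:=\scalar{P\theta,\theta}$ and $\varphi_{\theta\theta}:=\scalar{\nabla^2\varphi\,\theta,\theta}$.

\section{Reduction to the Gage-type Inequality}\label{sec:reduction}

In this section we take Theorem \ref{thm:Gage} for granted.

\begin{lem}\label{lem:rigid}
Let $p>p_n$, let $K,L\in\K_e$ have volume one, and set $t:=h_L/h_K$. If the measures $t^p\,dV_K$ and $dV_L$ are proportional, then $t=1$ $V_K$-almost everywhere.
\end{lem}

\begin{proof}
Write $q=\frac1{n-1}$. Theorem \ref{thm:Gage} for the pairs $(K,L)$ and $(L,K)$ gives:
\[
\int(t^{-q}-t)\,dV_K\le0,\qquad\int(t^q-t^{-1})\,t^p\,dV_K\le0 .
\]
The two integrands add up to $(t^{p+q-1}-1)(t-t^{-q})$. As $p+q>1$, this is positive for $t\ne1$ and vanishes for $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By continuity in $p$ we may assume that $p>p_n$, so that in particular $p>0$. We claim that:
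\begin{equation}\label{eq:pMink}
\frac1{V(K)}\int\brac{\frac{h_L}{h_K}}^p dV_K\ge\brac{\frac{V(L)}{V(K)}}^{\frac pn}\qquad\forall K,L\in\K_e .
\end{equation}
By homogeneity, it is enough to fix $K$ of volume one and show that $F(L):=\int(h_L/h_K)^p\,dV_K$ is at least $1$ on $\{L\in\K_e\,;\,V(L)=1\}$. If $x\in L$ then $h_L\ge|\scalar{x,\cdot}|$, so $F(L)\ge c_{K,p}|x|^p$ with $c_{K,p}>0$. Minimizing sequences are therefore bounded, and Blaschke's selection theorem provides a minimizer $L$.

Set $t=h_L/h_K$. For even $g\in C(S^{n-1})$ and small $|s|$, the body $L_s:=A[h_L(1+sg)]$ belongs to $\K_e$, whence:
\[
\int t^p(1+sg)^p\,dV_K\ \ge\ F(L_s)\ \ge\ F(L)\,V(L_s)^{\frac pn},
\]
with equality at $s=0$. Comparing derivatives by means of \eqref{eq:variation} gives $\int g\,t^p\,dV_K=F(L)\int g\,dV_L$. Both measures are even, so $t^p\,dV_K=F(L)\,dV_L$. Lemma \ref{lem:rigid} yields $F(L)=1$, which proves \eqref{eq:pMink}.

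Now take $K=(1-\lambda)\cdot K_0+_p\lambda\cdot K_1$. Since $h_K^p=(1-\lambda)h_{K_0}^p+\lambda h_{K_1}^p$ holds $V_K$-almost everywhere, \eqref{eq:pMink} for $L=K_0$ and $L=K_1$ gives:
\[
1=\frac1{V(K)}\int\frac{(1-\lambda)h_{K_0}^p+\lambda h_{K_1}^p}{h_K^p}\,dV_K\ge\frac{(1-\lambda)V(K_0)^{\frac pn}+\lambda V(K_1)^{\frac pn}}{V(K)^{\frac pn}} .\qedhere
\]
\end{proof}

\section{Obtaining the Gage-type Inequality via Mass Transport}\label{sec:transport}

After a common dilation, we may assume that $K,L\in\K_e$ have volume one.

\subsection{Two integral formulas}

Let $\rho_\theta(y):=c_n e^{-\dist(y,\R\theta)}$, where $c_n$ is chosen so that $\rho_\theta$ has integral $\frac1{2n}$ over $\theta^\perp$. Define a measure $\pi$ on $S^{n-1}\times\R^n$ and a matrix field $\sigma$ on $\R^n$ by:
\[
d\pi(\theta,y):=\rho_\theta(y)\,dy\,dS_K(\theta),\qquad\sigma(y):=\int_{S^{n-1}}\rho_\theta(y)\,\theta\otimes\theta\,dS_K(\theta).
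\]
The field $\sigma$ is continuous and positive definite. The distance to a line is $1$-Lipschitz, so:
\begin{equation}\label{eq:sigma}
\sigma(y)\le e^{|y-z|}\sigma(z)\qquad\forall y,z\in\R^n .
\end{equation}

\begin{lem}\label{lem:formulas}
Let $\varphi,\psi$ be smooth Lipschitz convex functions on $\R^n$.
\begin{enumerate}
\item For every even $g\in C(S^{n-1})$:
\begin{equation}\label{eq:lines}
\int g(\theta)\,\psi_{\theta\theta}(y)\,d\pi=\int g\,\frac{h_{K_\psi}}{h_K}\,dV_K .
\end{equation}
In particular, $\int\tr(\sigma\nabla^2\psi)\,dy=V_1(K,K_\psi)$.
\item \textup{(Gromov \cite{Gromov})} If $\nabla^2\varphi>0$ everywhere, then $\int\det\nabla^2\varphi\,dy=V(K_\varphi)$ and:
\begin{equation}\label{eq:mixed}
\int\tr\big((\nabla^2\varphi)^{-1}\nabla^2\psi\big)\det\nabla^2\varphi\,dy=nV_1(K_\varphi,K_\psi).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Along any line of direction $\theta$, the function $\rho_\theta$ is constant, and $\partial_\theta\psi$ increases from $-h_{K_\psi}(-\theta)$ to $h_{K_\psi}(\theta)$. By Fubini's theorem:
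\[
\int\psi_{\theta\theta}\,\rho_\theta\,dy=\frac{h_{K_\psi}(\theta)+h_{K_\psi}(-\theta)}{2n}.
\]
Integrating against the even measure $g\,dS_K$ gives \eqref{eq:lines}.

For the second part, let $\epsilon\ge0$. The map $\nabla(\varphi+\epsilon\psi)$ is injective, and its image lies between $K_{\varphi+\epsilon\psi}=K_\varphi+\epsilon K_\psi$ and the interior of this set. Hence:
\[
\int\det(\nabla^2\varphi+\epsilon\nabla^2\psi)\,dy=V(K_\varphi+\epsilon K_\psi).
\]
The integrand is a polynomial in $\epsilon$ with non-negative coefficients, so we may integrate termwise and compare the coefficients of $1$ and of $\epsilon$.
\end{proof}

\subsection{A sufficient condition}

Given $\kappa>1$, we call a smooth Lipschitz convex function $\varphi$ a \emph{$\kappa$-subsolution} if:
\begin{equation}\label{eq:sub}
\nabla^2\varphi>0\quad\text{and}\quad\tr(\sigma\nabla^2\varphi)\le\kappa\det\nabla^2\varphi\qquad\text{on }\R^n .
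\end{equation}

\begin{prop}\label{prop:sufficient}
Suppose that for every $\kappa>1$ there is a $\kappa$-subsolution $\varphi$ with $K_\varphi=K$. Then \eqref{eq:Gage} holds.
\end{prop}

\begin{proof}
Let $P>0$ and $Q\ge0$ be symmetric matrices, $\theta\in S^{n-1}$ and $a>0$. Put $M:=P^{-1}+(a^n-1)\,\theta\otimes\theta/P_{\theta\theta}$. The eigenvalues of $P^{1/2}MP^{1/2}$ are $a^n,1,\ldots,1$, so $M>0$ and $\det M=a^n/\det P$. The AM--GM inequality $\tr(MQ)\ge n\det(MQ)^{1/n}$ becomes:
\begin{equation}\label{eq:AMGM}
\tr(P^{-1}Q)\,P_{\theta\theta}+(a^n-1)\,Q_{\theta\theta}\ \ge\ n\,a\,P_{\theta\theta}\brac{\frac{\det Q}{\det P}}^{\frac1n}.
\end{equation}

Fix $\kappa>1$ and the corresponding $\varphi$. By Lemma \ref{lem:formulas}, $\det\nabla^2\varphi\,dy$ is a probability measure, and by (F3) it equals $\MA(\psi)$ for some $\psi\in\F_L$. The set $K_\psi\subset L$ contains $\partial\psi(\R^n)$, which has volume one, so $K_\psi=L$. Let $\psi_k$ be the mollifications of $\psi$ by a fixed kernel at scale $1/k$. Then $K_{\psi_k}=L$, and Lebesgue's differentiation theorem together with (F2) gives:
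\begin{equation}\label{eq:ae}
\det\nabla^2\psi_k\to\det\nabla^2\psi=\det\nabla^2\varphi\qquad\text{almost everywhere.}
\end{equation}

Set $t:=h_L/h_K$ and $a:=t^{-1/(n-1)}$; these functions are even, and $a^nt=a$. Apply \eqref{eq:AMGM} with $P=\nabla^2\varphi(y)$, $Q=\nabla^2\psi_k(y)$ and $a=a(\theta)$, and integrate with respect to $\pi$. By \eqref{eq:sub} and \eqref{eq:mixed}, the first term contributes:
\[
\int\tr(P^{-1}Q)\,\tr(\sigma P)\,dy\le\kappa\int\tr(P^{-1}Q)\det P\,dy=n\kappa\int t\,dV_K .
\]
By \eqref{eq:lines}, the second contributes $\int(a^n-1)\,t\,dV_K=\int(a-t)\,dV_K$. By \eqref{eq:ae}, Fatou's lemma and \eqref{eq:lines}, the lower limit of the integrated right-hand side as $k\to\infty$ is at least $n\int a\,\varphi_{\theta\theta}\,d\pi=n\int a\,dV_K$. Altogether:
\[
(n\kappa-1)\int t\,dV_K\ \ge\ (n-1)\int a\,dV_K ,
\]
and \eqref{eq:Gage} follows as $\kappa\to1$.
\end{proof}

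\subsection{Construction of subsolutions}

\begin{lem}\label{lem:convex}
For a positive definite matrix $S$ and $\kappa>0$, the set
\[
\Gamma(S,\kappa):=\{P>0\ ;\ \tr(SP)\le\kappa\det P\}
\]
is closed in the space of symmetric matrices, convex, and stable under addition of positive semi-definite matrices.
\end{lem}

\begin{proof}
Work in an orthonormal eigenbasis $e_1,\ldots,e_n$ of $S$, with eigenvalues $s_i>0$. Let $P^{(i)}$ be the Schur complement of the entry $P_{ii}$, that is, the quadratic form $z\mapsto\min_{r\in\R}\scalar{P(z+re_i),z+re_i}$ on $e_i^\perp$. Since $\det P=P_{ii}\det P^{(i)}$:
\[
\frac{\tr(SP)}{\det P}=\sum_{i=1}^n\frac{s_i}{\det P^{(i)}} .
\]
The formula for $P^{(i)}$ shows that it is concave and non-decreasing in $P$, while $1/\det=e^{-\log\det}$ is convex and non-increasing on positive definite matrices. So the sum is convex and non-increasing in $P$, which gives the last two assertions. Finally, the extreme eigenvalues of $P\in\Gamma(S,\kappa)$ satisfy $\kappa\lambda_{\min}\lambda_{\max}^{n-2}\ge\min_is_i$. A limit of such matrices is therefore positive definite, and the set is closed.
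\end{proof}

\begin{prop}\label{prop:exist}
For every $\kappa>1$ there is a $\kappa$-subsolution $\varphi$ with $K_\varphi=K$.
\end{prop}

\begin{proof}
\emph{Step 1: a fixed point.} Let $\chi\in C_c(\R^n)$ satisfy $0\le\chi<1$, and let $\gamma$ be the standard Gaussian measure. For $\varphi\in\F_K$ consider the non-negative measure $m_\varphi:=\chi\tr(\sigma D^2\varphi)$. Its mass satisfies:
\[
m_\varphi(\R^n)\le(\max\chi)\,V_1(K,K_\varphi)\le\max\chi<1 ;
\]
this follows from Lemma \ref{lem:formulas} for the mollifications of $\varphi$, and then from (F1) for $\varphi$ itself. By (F3) we may define $T:\F_K\to\F_K$ through:
\[
\MA(T\varphi)=m_\varphi+\big(1-m_\varphi(\R^n)\big)\gamma .
\]
If $\varphi_k\to\varphi$, then by (F1) every limit point of $(T\varphi_k)$ solves the equation defining $T\varphi$, and hence equals $T\varphi$. As $\F_K$ is compact, $T$ is continuous, and so it has a fixed point $\varphi$. Taking absolutely continuous parts and using (F2), we obtain:
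\begin{equation}\label{eq:fixed}
\det\nabla^2\varphi>\chi\,\tr(\sigma\nabla^2\varphi)\ge0\qquad\text{almost everywhere.}
\end{equation}
Carry this out for cutoffs $\chi_j$ tending to $1$ locally uniformly. After passing to a subsequence, the fixed points $\varphi_j$ converge to some $\varphi_\infty\in\F_K$.

\smallskip
\emph{Step 2: smoothing.} Write $\kappa=e^{2r}$, and let $\eta$ be a mollifier supported in the ball $B(0,r)$. We claim that $\varphi:=\eta*\varphi_\infty$ is a $\kappa$-subsolution. Fix $y\in\R^n$, and take $j$ so large that $\chi_j\ge e^{-r}$ on $B(y,r)$. By \eqref{eq:sigma} and \eqref{eq:fixed}:
\[
\nabla^2\varphi_j(z)\in\Gamma(\sigma(y),\kappa)\qquad\text{for almost every }z\in B(y,r).
\]
The matrix $\nabla^2(\eta*\varphi_j)(y)$ is an average of these matrices, plus a positive semi-definite matrix coming from the singular part of $D^2\varphi_j$. By Lemma \ref{lem:convex} it belongs to $\Gamma(\sigma(y),\kappa)$, and so does its limit $\nabla^2\varphi(y)$ as $j\to\infty$. This is \eqref{eq:sub}.

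\smallskip
\emph{Step 3: no volume is lost.} The set $K':=K_\varphi=K_{\varphi_\infty}\subset K$ does not depend on $\kappa$. Minkowski's inequality, Lemma \ref{lem:formulas} and \eqref{eq:sub} give:
\[
V(K')^{\frac1n}\le V_1(K,K')=\int\tr(\sigma\nabla^2\varphi)\,dy\le\kappa\int\det\nabla^2\varphi\,dy=\kappa V(K').
\]
The last equality also shows that $V(K')>0$. Since $n\ge2$ and $\kappa>1$ is arbitrary, it follows that $V(K')\ge1=V(K)$, and therefore $K'=K$.
\end{proof}

Propositions \ref{prop:sufficient} and \ref{prop:exist} prove Theorem \ref{thm:Gage}, and with it Theorems \ref{thm:global} and \ref{thm:local}.

\section{Uniqueness in the Even $L^p$-Minkowski Problem}\label{sec:uniqueness}

In \cite{KM}, Theorem \ref{thm:local} is applied to local uniqueness in the even $L^p$-Minkowski problem; global uniqueness for $p$ near $1$ was first obtained in \cite{CHLL}. In the present approach it comes directly from Lemma \ref{lem:rigid}.

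\begin{cor}
Let $p\in(p_n,1)$ and $K,L\in\K_e$. If $h_K^{1-p}\,dS_K=h_L^{1-p}\,dS_L$, then $K=L$.
\end{cor}

\begin{proof}
The dilates $\bar K,\bar L$ of volume one satisfy the hypothesis of Lemma \ref{lem:rigid}, so $V_1(\bar K,\bar L)=1$. Equality in Minkowski's inequality holds only for homothetic bodies, and by symmetry $\bar K=\bar L$. Since $h_K^{1-p}\,dS_K$ is homogeneous of degree $n-p\ne0$ in $K$, we conclude that $K=L$.
\end{proof}

\end{document}
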